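\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of quantitative spectral continuity and of the
arithmetic criterion for quasiperiodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jitomirskaya and Zhang proved a lower bound on the spectral dimension for
bounded $\beta$-almost periodic potentials. They also showed that, for
analytic quasiperiodic potentials with positive Lyapunov exponent, the
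spectral dimension is one exactly when $\beta(\alpha)=\infty$. We give short,
self-contained proofs of both theorems in their local and quantitative forms.
The proofs work directly with the whole-line resolvent and use no subordinacy
theory.
\end{abstract}

\tableofcontents

\section{Introduction}

A periodic potential has absolutely continuous spectral measures, and a
potential that is very close to periodic ones should keep part of this
continuity. Jitomirskaya and Zhang \cite{JZ} turned this principle into an
estimate and used it to obtain a sharp arithmetic criterion. The purpose of
this paper is to give a simpler proof of their results.

Let $V$ be a bounded real sequence, let $H$ act on $\ell^2(\Z)$ by
\begin{equation}\label{H}
 (Hu)_n=u_{n+1}+u_{n-1}+V(n)u_n ,
\end{equation}
and let $\mu$ be the sum of the spectral measures of $\delta_0$ and
$\delta_1$. Following \cite{JZ}, we call $V$ \emph{$\beta$-almost periodic}
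with parameter $\kappa$, where $0<\beta,\kappa<\infty$, if for infinitely many
positive integers $q$
\begin{equation}\label{ap}
 |V(m+kq)-V(m+(k\pm1)q)|\le e^{-\beta q}
 \qquad\text{for } 1\le m\le q,\quad |k|\le e^{\kappa\beta q}/q .
\end{equation}
The general result is as follows. Spectral continuity and spectral dimension
are defined in Section \ref{sec:main}.

\begin{thm}[{\cite[Theorem 1]{JZ}}]\label{thm:general}
If $V$ is bounded and $\beta$-almost periodic with parameter $\kappa$, then
$\mu$ is $\gamma$-spectral continuous for $0<\gamma<1-C/\beta$, with an
explicit $C=C(\kappa,\|V\|_\infty)$.
\end{thm}

Its main application concerns quasiperiodic potentials
\begin{equation}\label{qp}
 V(n)=v(\theta+n\alpha),\qquad v:\T=\R/\Z\to\R,\quad \theta\in\T,\quad
 \alpha\notin\mathbb Q .
\end{equation}
Write $L(E)$ for the Lyapunov exponent, $p_n/q_n$ for the continued fraction
approximants of $\alpha$, and
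\[
 \beta(\alpha)=\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}.
\]

\begin{thm}[{\cite[Theorems 2 and 4]{JZ}}]\label{thm:main}
Let $v$ be real analytic and $\theta$ arbitrary. Let $S$ be a Borel set with
$\mu(S)>0$ on which $L>0$. Then the restriction $\mu_S$ has spectral dimension
one if and only if $\beta(\alpha)=\infty$.
\end{thm}

Both halves of the proof in \cite{JZ} go through power-law subordinacy theory
\cite{JL}. The continuity half rests on a theorem that the transfer matrix
over an almost period is quantitatively elliptic at $\mu$-almost every energy.
This requires separate hyperbolic and nearly parabolic arguments, estimates on
level sets of polynomials, and control of matrix products over exponentially
many periods. Subordinacy theory is also the basis of the exposition in
\cite{JLZ} and of the extension to Jacobi matrices in \cite{HYZ}, and we know
of no other proof. Haeming \cite{Hae} reached related transport bounds by
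periodic approximation, without estimating the spectral dimension. Upper
bounds on packing dimension were obtained for the almost Mathieu operator in
\cite{JLT} and for monotone potentials in \cite{Levi}.

Our argument has one main step in each direction.
\begin{itemize}
\item \emph{Continuity.} On a line $\im z=\eps$, with $\eps$ exponentially
small in $q$, the Borel transform of $\mu$ is comparable to that of a periodic
approximant. The latter is at most $e^{h}$ times the norm of one transfer
matrix, where $h$ is a \emph{positive harmonic} function whose mean against the
periodic spectral measure is bounded by an absolute constant. Harmonicity
carries this bound over to $\mu$, and Fatou's lemma finishes the proof.
\item \emph{Singularity.} An interval with a large determinant lets little
probability current through. Such intervals occur regularly, so the Green
function is concentrated on a scale much shorter than $1/\eps$. Pairing it with
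a generalized eigenfunction then shows that the Borel transform is large.
\end{itemize}

Several ideas come from earlier work. From \cite{JZ} we take the observation
that the obstacle to continuity lies at traces near $\pm2$, and the idea of
finding a large block in every window of length $2q_n$. Comparison with a
periodic operator through the ballistic bound was used by Last \cite{Last} and
by Haeming \cite{Hae}. The fact \eqref{bloch} below is classical and underlies
the ``magic formula'' of \cite{DKS}. Lemma \ref{lem:decay} is an estimate of
Combes--Thomas type, in the spirit of \cite{KKL,DT}. Pairing the resolvent with
a generalized eigenfunction goes back at least to Kiselev and Last \cite{KL}.
We have not seen the harmonic majorant, or the use of the current in Lemma
\ref{lem:decay}, in this context.

\subsection{Main application: definitions}\label{sec:main}

Let $M(z)=\int (x-z)^{-1}\,d\mu(x)$. For $0<\gamma<1$ and a Borel set $S$, the
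measure $\mu_S$ is \emph{$\gamma$-spectral continuous} if
\begin{equation}\label{liminf}
 \liminf_{\eps\downarrow0}\ \eps^{1-\gamma}|M(E+i\eps)|
\end{equation}
is finite for $\mu$-a.e.\ $E\in S$. It is \emph{$\gamma$-spectral singular} if
\eqref{liminf} is infinite for $\mu$-a.e.\ $E\in S$. The \emph{spectral
dimension} $s(\mu_S)$ is the supremum of the $\gamma$ of the first kind, and
$\widetilde s(\mu_S)$ is the infimum of those of the second kind (with
$\sup\emptyset=0$, $\inf\emptyset=1$). If $\mu(S)>0$, then
$s(\mu_S)\le\widetilde s(\mu_S)$.

\begin{rmk}
As in the proofs of \cite{JZ}, we use $M$ in \eqref{liminf}. The Borel
transform $M_S$ of $\mu_S$ gives the same notions. Indeed, Poltoratskii's
theorem (see \cite{JaL}) says that $M_S(E+i\eps)/M(E+i\eps)\to1$ for a.e.\
$E\in S$ with respect to the singular part of $\mu$, and both transforms have
finite boundary values Lebesgue almost everywhere.
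\end{rmk}

\subsection{Singularity, continuity and proof of Theorems
\ref{thm:general} and \ref{thm:main}}

We deduce both theorems from two quantitative statements. The first contains
\cite[Theorem 5]{JZ}.

\begin{thm}\label{thm:sing}
For every real analytic $v$ there is $c_0=c_0(v)>0$ with the following
property. Let $V$ be given by \eqref{qp} with $\beta(\alpha)<\infty$, and let
$L\ge a>0$ on a Borel set $S$. If
\[
 \frac{\beta(\alpha)}{\beta(\alpha)+c_0a}<\gamma<1,
\]
then $\eps^{1-\gamma}\im M(E+i\eps)\to\infty$ as $\eps\downarrow0$, for
$\mu$-a.e.\ $E\in S$. In particular, $\mu_S$ is $\gamma$-spectral singular.
\end{thm}

For the second, define the transfer matrices and their uniform growth rate by
\begin{gather*}
 A_k(m,z)=\begin{pmatrix}z-V(m+k)&-1\\1&0\end{pmatrix}\cdots
 \begin{pmatrix}z-V(m+1)&-1\\1&0\end{pmatrix},\qquad A_k(z)=A_k(0,z),\\
 \Lambda(E)=\inf_{k\ge1}\frac1k\log\sup_{m\in\Z}\|A_k(m,E)\| .
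\end{gather*}

\begin{thm}\label{thm:cont}
Let $V$ be bounded and $\beta$-almost periodic with parameter $\kappa$, and let
$\Lambda(E)\le\Lambda$ on a Borel set $S$. If $0<\gamma<1$ and
\begin{equation}\label{cond}
 \beta>2\max\{1,1/\kappa\}\,\frac{\Lambda}{1-\gamma},
\end{equation}
then $\mu_S$ is $\gamma$-spectral continuous. Hence
$s(\mu_S)\ge1-2\max\{1,1/\kappa\}\Lambda/\beta$.
\end{thm}

This contains \cite[Theorem 6]{JZ}, whose proof has $100(1+1/\kappa)$ in place
of $2\max\{1,1/\kappa\}$. The hypothesis there is
$\|A_{k+1}(m,E)\|\le e^{\Lambda k}$ for all $m$, all $k\ge k_0$ and all
$E\in S$. It implies $\Lambda(E)\le\Lambda$ on $S$. For nonempty $S$ it also
implies that $V$ is bounded, since each one-step matrix is a quotient of two
such products.

\begin{proof}[Proof of Theorem \ref{thm:general}]
On $\sigma(H)$ we have $\Lambda(E)\le\log(3+2\|V\|_\infty)$. Apply Theorem
\ref{thm:cont} with $S=\sigma(H)$.
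\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\beta(\alpha)<\infty$. For some $a>0$ the set $S\cap\{L\ge a\}$ has
positive $\mu$-measure, so Theorem \ref{thm:sing} gives
$s(\mu_S)\le\beta(\alpha)/(\beta(\alpha)+c_0a)<1$.

For the converse, note that
$|V(m\pm q_n)-V(m)|\le\operatorname{Lip}(v)/q_{n+1}$ for all $m$. Thus $V$ is
$\beta$-almost periodic with $\kappa=1$ whenever $0<\beta<\beta(\alpha)$. If
$\beta(\alpha)=\infty$, Theorem \ref{thm:general} applies to every $\gamma<1$,
and $s(\mu_S)=1$.
\end{proof}

\begin{rmk}
If $\inf_SL>0$, the same proof gives the criterion for $\widetilde s(\mu_S)$.
For continuous $v$ one has $\Lambda(E)\le L(E)$ by Furman's uniform upper bound
\cite{Fur}. So for Lipschitz $v$, every $\theta$, and $0<\beta(\alpha)<\infty$,
Theorem \ref{thm:cont} gives
$s(\mu_S)\ge1-2\sup_SL/\beta(\alpha)$.
\end{rmk}

Theorem \ref{thm:cont} is proved in Section \ref{sec:cont} and Theorem
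\ref{thm:sing} in Section \ref{sec:sing}. The two sections are independent.
Each states its lemmas, deduces the theorem, and then proves the lemmas. No
result of \cite{JZ} is used; theorem numbers from that paper refer to its arXiv
version.

\subsection{Preliminaries}

\subsubsection{The resolvent}
Let $z=E+i\eps$ with $\eps>0$, and put $\psi^j=(H-z)^{-1}\delta_j$. Then
\begin{equation}\label{ward}
 M(z)=\psi^0_0+\psi^1_1,\qquad \im\psi^j_j=\eps\|\psi^j\|^2 .
\end{equation}
We use twice that a polynomial $P$ with only real zeros satisfies
\begin{equation}\label{mono}
 |P(E+i\eps)|\ge|P(E)| .
\end{equation}

\subsubsection{Transfer matrices and Lyapunov exponents}
For a finite interval $I\subset\Z$, let $H_I$ be the restriction of $H$ to $I$
and $P_I(z)=\det(z-H_I)$. For $k\ge3$, each entry of $A_k(m,z)$ equals
$\pm P_I(z)$ for an interval $I\subset[m+1,m+k]$.

If $\Lambda'>\Lambda(E)$, then there is $C$ such that
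\begin{equation}\label{near}
 \|A_q(z)\|\le Ce^{\Lambda'q}\qquad\text{for all $q\ge1$ and all complex $z$
 near $E$.}
\end{equation}
To see this, fix $k$ with $\sup_m\|A_k(m,E)\|<e^{\Lambda'k}$. As $V$ is
bounded, this inequality persists near $E$. Now cut $A_q$ into blocks of length
$k$.

In the case \eqref{qp}, write $\Phi_k(x)$ for the matrix $A_k(E)$ at phase $x$.
Then $A_k(m,E)=\Phi_k(\theta+m\alpha)$ and
\begin{equation}\label{lyap}
 L(E)=\inf_{k\ge1}\frac1k\int_\T\log\|\Phi_k(x)\|\,dx .
\end{equation}

\section{Spectral Continuity}\label{sec:cont}

\subsection{Proof of Theorem \ref{thm:cont}}

For a second bounded real potential $W$, we denote the objects corresponding to
$H,\mu,M$ by $H_W,\mu_W,M_W$.

\begin{lemma}\label{lem:comp}
Let $0<\eps\le1$, and suppose that $|V(n)-W(n)|\le\frac14\eps^2(1+|n|)$ for all
$n$. Then on the line $\im z=\eps$,
\[
 |M|\le3|M_W|\qquad\text{and}\qquad \im M\le3\im M_W .
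\]
\end{lemma}

\begin{lemma}\label{lem:per}
Let $W$ be $q$-periodic, and let $A(z)$ be its transfer matrix over $[1,q]$.
There is a positive harmonic function $h$ on the upper half-plane such that
\[
 |M_W(z)|\le\|A(z)\|\,e^{h(z)}\qquad\text{and}\qquad
 \int h(E+i\eps)\,d\mu_W(E)\le2\log6\quad\text{for all }\eps>0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $q$ run through the large integers satisfying \eqref{ap}, and let $W$ be
the $q$-periodic sequence that agrees with $V$ on $[1,q]$. Its transfer matrix
over $[1,q]$ is $A_q(z)$. Write $n=m+kq$ with $1\le m\le q$, so that
$|k|\le1+|n|$. If $|k|\le e^{\kappa\beta q}/q$, then \eqref{ap} gives
$|V(n)-W(n)|\le|k|e^{-\beta q}$. Otherwise
$|V(n)-W(n)|\le2\|V\|_\infty\le2q\|V\|_\infty|k|e^{-\kappa\beta q}$. Hence
Lemma \ref{lem:comp} applies with
\[
 \eps=\eps_q:=2(1+2q\|V\|_\infty)^{1/2}e^{-bq/2},\qquad
 b:=\beta\min\{1,\kappa\}.
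\]

Let $h=h_q$ be given by Lemma \ref{lem:per}. Being positive and harmonic, it
has a Herglotz representation
\[
 h(E+i\eps)=c\eps+\int\frac{\eps\,d\sigma(x)}{(x-E)^2+\eps^2},
 \qquad c\ge0,\quad\sigma\ge0 .
\]
Integrating in $E$ and using $\mu(\R)=2$, we get
\[
 \int h(E+i\eps)\,d\mu(E)=2c\eps+\int\im M(x+i\eps)\,d\sigma(x),
\]
and the same identity holds for $\mu_W$ and $M_W$. By the two lemmas,
\[
 \int h_q(E+i\eps_q)\,d\mu(E)\le3\int h_q(E+i\eps_q)\,d\mu_W(E)\le6\log6 .
\]
By Fatou's lemma, $\liminf_qh_q(E+i\eps_q)<\infty$ for $\mu$-a.e.\ $E$.

Fix such an $E\in S$. By \eqref{cond} we can choose
$\Lambda<\Lambda'<(1-\gamma)b/2$. The two lemmas and \eqref{near} give
\[
 \eps_q^{1-\gamma}|M(E+i\eps_q)|
 \le3C\,\eps_q^{1-\gamma}e^{\Lambda'q}\,e^{h_q(E+i\eps_q)}
\]
for large $q$. Since $\eps_q^{1-\gamma}e^{\Lambda'q}\to0$, the lower limit
\eqref{liminf} is zero.
\end{proof}

\subsection{Comparison of resolvents: Proof of Lemma \ref{lem:comp}}

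Fix $j\in\{0,1\}$, and put $\psi=(H-z)^{-1}\delta_j$ and
$\phi=(H_W-z)^{-1}\delta_j$. Let $w$ be multiplication by $\min\{|n-j|,N\}$.
Since $w\delta_j=0$, we have $(H_W-z)w\phi=[H_W,w]\phi$. Also
$\|[H_W,w]\|\le2$, so $\|w\phi\|\le2\|\phi\|/\eps$. Letting $N\to\infty$ and
using $1+|n|\le2+|n-j|$, we obtain
\[
 \|(1+|n|)\phi\|\le4\|\phi\|/\eps .
\]
The resolvent identity, the symmetry of the Green function, and \eqref{ward}
now give
\[
 |\psi_j-\phi_j|=\Big|\sum_n\psi_n\big(W(n)-V(n)\big)\phi_n\Big|
 \le\eps\|\psi\|\|\phi\|\le\tfrac12(\im\psi_j+\im\phi_j).
\]
Summing over $j$ yields $|M-M_W|\le\frac12(\im M+\im M_W)$, which implies both
claims. \qed

\subsection{The periodic case: Proof of Lemma \ref{lem:per}}

Let $D(z)=\operatorname{Tr}A(z)$. We recall two facts from Floquet theory (see
\cite[Chapter 7]{Tes}), with their derivations.

First, $H_W$ is the direct integral over $\xi\in[0,2\pi)$ of the Hermitian
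$q\times q$ matrices by which it acts on sequences with
$u_{n+q}=e^{i\xi}u_n$. The eigenvalues of such a matrix are the solutions of
$D(z)=2\cos\xi$, so these solutions are real. Each of $\delta_0,\delta_1$ gives
a unit vector in every fiber. Therefore
\begin{equation}\label{bloch}
 \mu_W=\frac1{2\pi}\int_0^{2\pi}\nu_\xi\,d\xi,\qquad
 \text{where $\nu_\xi$ has mass $2$ and is carried by }\{D=2\cos\xi\}.
\end{equation}

Second, for $\im z>0$ it follows that $A(z)$ has eigenvalues $\rho^{\pm1}$ with
$|\rho|<1$, and $\rho$ is holomorphic in $z$. The solutions $u^\pm$ with
$u^\pm_{n+q}=\rho^{\pm1}u^\pm_n$ decay at $\pm\infty$. So the diagonal Green
function at $j$ is $u^+_ju^-_j/\det U$, where
$U=\big(\begin{smallmatrix}u^+_1&u^-_1\\u^+_0&u^-_0\end{smallmatrix}\big)$.
Computing the off-diagonal entries of
$A=U\operatorname{diag}(\rho,\rho^{-1})U^{-1}$, we find
\begin{equation}\label{MW}
 M_W=\frac{A_{21}-A_{12}}{\rho-\rho^{-1}} .
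\end{equation}

Now set
\[
 h=\log\frac{2}{|1-\rho^2|}.
\]
As $|\rho|<1$, this function is positive and harmonic, and \eqref{MW} gives
$|M_W|\le\|A\|e^h$.

It remains to bound the mean of $h$. Let $D(E)=2\cos\xi$, $z=E+i\eps$ and
$d=|1-\rho(z)^2|$. Then $|\rho|\ge|\rho|^2\ge1-d$. The polynomial
$D^2-4=(\rho-\rho^{-1})^2$ has only real zeros, so by \eqref{mono}
\[
 d=|\rho|\,|D(z)^2-4|^{1/2}\ge|\rho|\,|D(E)^2-4|^{1/2}\ge2(1-d)|\sin\xi| .
\]
Thus $d\ge\frac23|\sin\xi|$, that is, $h(z)\le\log(3/|\sin\xi|)$. By
\eqref{bloch},
\[
 \int h(E+i\eps)\,d\mu_W(E)\le\frac1\pi\int_0^{2\pi}\log\frac3{|\sin\xi|}\,d\xi
 =2\log6 . \tag*{\qed}
\]

\section{Spectral Singularity}\label{sec:sing}

\subsection{Barriers and proof of Theorem \ref{thm:sing}}

We call a finite interval $J\subset\Z$ a \emph{$B$-barrier} at energy $E$ if
there are $n_1\le n_2$ with
\[
 [n_1-1,n_2+1]\subset J\qquad\text{and}\qquad|P_{[n_1,n_2]}(E)|\ge B .
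\]
The first lemma supplies barriers, and it is the only place where analyticity
is used. The other two hold for any bounded $V$.

\begin{lemma}\label{lem:dens}
For real analytic $v$ there is $c_0=c_0(v)>0$ such that the following holds for
the potential \eqref{qp}. If $E\in\sigma(H)$, $L(E)\ge a>0$ and $n$ is large,
then every interval of $2q_n$ sites is an $e^{c_0aq_n}$-barrier at $E$.
\end{lemma}

\begin{lemma}\label{lem:decay}
Suppose every interval of $R$ sites is a $B$-barrier at $E$. Let $\eps>0$,
$j\in\{0,1\}$ and $\psi=(H-E-i\eps)^{-1}\delta_j$. Then for every $\tau>0$,
\[
 \sum_m(1+|m|)^\tau|\psi_m|^2\le C_\tau\,\ell^\tau\|\psi\|^2,
 \qquad\text{where }\ \ell=R+\frac R{\eps B}.
\]
\end{lemma}

The third lemma is the standard weighted form of Schnol's theorem (compare
\cite{LS}). Its short proof is recalled in the Appendix.

\begin{lemma}\label{lem:schnol}
Let $\tau>1$. For $\mu$-a.e.\ $E$, the equation $Hu=Eu$ has a solution
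$u\not\equiv0$ with $\sum_m(1+|m|)^{-\tau}|u_m|^2<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Put $c=c_0a$ and $\beta=\beta(\alpha)$. Choose $t$ and $\tau$ with
$\beta/(\beta+c)<t<\tau t<\gamma$. Then $\beta(1-t)/t<c$, so
\[
 q_n\,q_{n+1}^{(1-t)/t}\le e^{cq_n}\qquad\text{for all large }n .
\]
Fix $E\in S\cap\sigma(H)$ for which Lemma \ref{lem:schnol} provides a solution
$u$, and pick $j\in\{0,1\}$ with $u_j\ne0$. Given a small $\eps>0$, choose $n$
with $q_n\le\eps^{-t}<q_{n+1}$. By Lemma \ref{lem:dens}, we may apply Lemma
\ref{lem:decay} with $R=2q_n$ and $B=e^{cq_n}$. Here $R\le2\eps^{-t}$ and
$R/B\le2q_{n+1}^{-(1-t)/t}\le2\eps^{1-t}$, so $\ell\le4\eps^{-t}$.

Let $z=E+i\eps$. Since $(H-z)\psi=\delta_j$ and $(H-z)u=-i\eps u$,
\[
 u_j=\sum_mu_m\big((H-z)\psi\big)_m=-i\eps\sum_mu_m\psi_m .
\]
The summation by parts is justified by the weighted bounds on $u$ and $\psi$.
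The same bounds, the Cauchy--Schwarz inequality and \eqref{ward} give
\[
 |u_j|^2\le C\eps^2\ell^\tau\|\psi\|^2\le C'\eps^{1-\tau t}\im M(E+i\eps),
\]
with $C,C'$ independent of $\eps$. As $\tau t<\gamma$, we conclude that
$\eps^{1-\gamma}\im M(E+i\eps)\to\infty$.
\end{proof}

\subsection{Density of barriers: Proof of Lemma \ref{lem:dens}}

Choose $r>0$ such that $v$ is holomorphic near the strip $|\im x|\le r$. There
is $C=C(v)\ge1$ such that $\|\Phi_k(x)\|\le e^{Ck}$ on this strip whenever
$|E|\le2+\|v\|_\infty$. Put
\[
 c_1=\min\Big\{\frac12,\frac r{4eC}\Big\},\qquad q=q_n,\qquad
 k=\lfloor c_1q\rfloor .
\]
By \eqref{lyap}, some entry $f$ of $\Phi_k$ has
$F:=\max_\T|f|\ge\frac12e^{ak}$, and $F\ge1$ for large $q$. By the three lines
theorem,
\[
 |f(x)|\le F^{1-|\im x|/r}e^{Ck|\im x|/r}\le eF\qquad\text{for }
 |\im x|\le r/(Ck).
\]
Cauchy's estimate gives $|f'|\le eCkF/r\le qF/4$ on $\T$. Hence $|f|\ge F/2$
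within distance $2/q$ of a point where $|f|=F$.

Consider an interval $J=[s,s+2q-1]$. Since $|\alpha-p_n/q|<q^{-2}$, the points
$\theta+m\alpha$, $s\le m<s+q$, come within $2/q$ of every point of $\T$. For
one such $m$, and for large $q$, we therefore have
\[
 |f(\theta+m\alpha)|\ge\tfrac14e^{ak}\ge e^{c_0aq},\qquad c_0:=c_1/2 .
\]
The left side equals $|P_I(E)|$ for an interval $I\subset[m+1,m+k]$, and
$[m,m+k+1]\subset J$. \qed

\subsection{The current through a barrier: Proof of Lemma \ref{lem:decay}}

Let $z=E+i\eps$ and $T(n)=\sum_{m\ge n}|\psi_m|^2$. Fix $n\ge j$, and let
$I=[n_1,n_2]$ be the interval provided by the barrier $[n,n+R-1]$. Then
$n_1>j$, so $((H-z)\psi)_m=0$ for $m\ge n_1$. Multiply this equation by
$\overline{\psi_m}$, sum over $m>n_2$, and take imaginary parts. This gives the
current identity
\[
 \eps\,T(n_2+1)=\im\big(\psi_{n_2}\overline{\psi_{n_2+1}}\big).
\]
On the other hand, solving the equation on $I$ with $g=(H_I-z)^{-1}$ gives
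\[
 \psi_{n_2}=-g(n_2,n_1)\,\psi_{n_1-1}-g(n_2,n_2)\,\psi_{n_2+1}.
\]
Substitute this into the current identity. The second term contributes
$-\im g(n_2,n_2)\,|\psi_{n_2+1}|^2\le0$ and can be dropped. For the first,
Cramer's rule and \eqref{mono} give $|g(n_2,n_1)|=1/|P_I(z)|\le1/B$. Therefore
\[
 \eps\,T(n+R)\le\eps\,T(n_2+1)\le\frac{|\psi_{n_1-1}\psi_{n_2+1}|}B
 \le\frac{T(n)-T(n+R)}B .
\]
It follows that
\[
 T(n+R)\le\frac{T(n)}{1+\eps B}=\Big(1-\frac R\ell\Big)T(n)\le e^{-R/\ell}T(n).
\]
Iterate from $n=j$, and argue in the same way to the left of $j$. Since
$R\le\ell$, we get
\[
 \sum_{|m-j|\ge k\ell}|\psi_m|^2\le2e^{1-k}\|\psi\|^2,\qquad k=0,1,2,\dots
\]
On the shell $k\ell\le|m-j|<(k+1)\ell$ we have $1+|m|\le(k+3)\ell$. Summing
over $k$ proves the lemma with $C_\tau=2\sum_{k\ge0}(k+3)^\tau e^{1-k}$. \qed

\appendix
\section{Appendix: Proof of Lemma \ref{lem:schnol}}

For $j\in\{0,1\}$, $m\in\Z$ and bounded Borel $f$, we have
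$|\langle\delta_m,f(H)\delta_j\rangle|\le\|f\|_{L^2(\mu)}$. So there are
functions $u^j_m$ with $\|u^j_m\|_{L^2(\mu)}\le1$ and
\[
 \langle\delta_m,f(H)\delta_j\rangle=\int f(E)\,u^j_m(E)\,d\mu(E).
\]
Replacing $f(E)$ by $Ef(E)$ shows that $Hu^j(E)=Eu^j(E)$ for $\mu$-a.e.\ $E$.
By the definition of $\mu$, we have $u^0_0+u^1_1=1$ a.e., so one of the two
solutions is nonzero. Finally, $\sum_m(1+|m|)^{-\tau}|u^j_m(E)|^2$ is
$\mu$-integrable for $\tau>1$, and hence finite a.e. \qed

\end{document}
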